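# The compact complex surfaces with non-Kähler, conformally Kähler Einstein–Maxwell metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which compact complex surfaces admit a non-Kähler, strongly Hermitian solution of the Einstein–Maxwell equations, a problem left open by LeBrun in 2014. They are the Kähler surfaces carrying a $\mathbb C^*$-action with a fixed point, except for $\mathbb P^2$ and the split ruled surfaces of degree zero over curves of positive genus. We also classify all solutions on all Hirzebruch surfaces. Finally, we show that some surfaces on our list have no extremal Kähler metric in any Kähler class.

## 1. Introduction

Let $X$ be a compact connected complex surface. A Hermitian metric $h$ on $X$ is *conformally Kähler Einstein–Maxwell* (cKEM) if it has constant scalar curvature and $h=f^{-2}g$, where $g$ is Kähler, $f>0$, and $K=J\nabla f$ is a Killing field of $g$. These are exactly the metrics of the strongly Hermitian solutions of the Riemannian Einstein–Maxwell equations [L1, L2]. Writing $\omega$ for the Kähler form of $g$, we call $(\omega,f)$ a *solution*. The metric $h$ is non-Kähler exactly when $K\neq0$.

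LeBrun [L1] observed that a surface with a non-Kähler solution is rational or ruled. He left open the classification of the surfaces that do admit one.

### Previous results

- In the Einstein case, the only non-Kähler solutions are the Page and Chen–LeBrun–Weber metrics on the one- and two-point blow-ups of $\mathbb P^2$ [CLW, L3].
- LeBrun constructed non-Kähler solutions on every Hirzebruch surface $\mathbb F_k$ [L1, L2]. Koca and Tønnesen-Friedman treated split ruled surfaces of nonzero degree and positive genus [KT]; see also [AMT].
- All solutions are known on $\mathbb P^2$ and $\mathbb F_0$ [AM, FO1, La1]. Building on Futaki–Ono [FO1], Viza de Souza [V] classified them on $\mathbb F_1$ and found a new family on $\mathbb F_k$ for $1\le k\le4$. He left open the classification for $k\ge2$ and the existence of that family for $k\geq5$.
- For a given polarization and a given $f$, existence is equivalent to a weighted stability condition, by Boucksom–Jonsson [BJ] and Jubert–Pan [JP]. This does not say which surfaces have a stable pair.
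- Hallam [H] proved a blow-up theorem for weighted *extremal* metrics with fixed weights; see also [BJT]. The scalar curvature of $f^{-2}g$ on the blow-up is then a Killing potential, but in general it is not constant.

### New results

**Theorem A.** *A compact complex surface $X$ admits a non-Kähler cKEM metric if and only if both of the following hold.*

1. *$X$ is of Kähler type and carries a nontrivial holomorphic $\mathbb C^*$-action with a fixed point.*
2. *$X$ is neither $\mathbb P^2$ nor a ruled surface $\mathbb P(\mathcal O\oplus L)\to\Sigma$ with $\deg L=0$ and $\Sigma$ of positive genus.*

*The metric can be chosen with positive scalar curvature.*

The theorem concerns each individual complex structure. For example, every smooth compact toric surface other than $\mathbb P^2$ admits such a metric. The oriented $4$-manifolds that occur are exactly the connected sums of an oriented $S^2$-bundle over a closed oriented surface with $j\ge0$ copies of $\overline{\mathbb{CP}}{}^2$.

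The proof uses a classification on Hirzebruch surfaces, which settles both questions left in [V]. Scale a Kähler class on $\mathbb F_k$ so that a fibre has area $2\pi$. Let $2\pi A$ be the area of a section of self-intersection $-k$, and put $B=A+k$. In suitable linear coordinates the moment polygon is
$$\Pi_A=\{0\le x\le1,\ |y|\le (A+kx)/2\}.$$
We write affine functions on it as
$$f=p(1-x)+qx+2ty .$$

**Theorem B.** *Let $k\ge0$ and $A>0$. Up to automorphisms and scaling of $f$, every solution in this class is toric and is determined by the affine function $f$. The functions that occur are exactly the following.*

- **(I)** *$t=0$ and $q/p=\sqrt{B/A}$. This occurs in every class.*
- **(II)** *$t=0$ and $Aq/p+Bp/q=2-A-B$, which gives two further values of $q/p$. These occur exactly when $\sqrt A+\sqrt B<\sqrt2$.*
- **(III)** *$t>0$, $p=A\alpha$ and $q=B\beta$, where*
$$\alpha=\sqrt{t^2+1/A},\qquad \beta=\sqrt{t^2+1/B},\qquad \alpha+\beta=\sqrt2 .$$
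*This occurs exactly when $A^{-1/2}+B^{-1/2}<\sqrt2$.*

*In particular, for $k\ge2$ a class contains exactly two solutions if the last inequality holds, and exactly one otherwise.*

The analogue of Theorem A for Calabi's extremal metrics is false.

**Theorem C.** *Let $X_n$ be the blow-up of $\mathbb F_n$ at two distinct points of one fibre, neither on the negative section. For all sufficiently large $n$, the surface $X_n$ has a cKEM metric but has no extremal Kähler metric in any Kähler class.*

We do not determine all the Kähler classes that contain solutions on a blown-up surface.

### Method

We call a solution *regular* if its linearized equation is surjective when both $f$ and the Kähler class may vary. Regular solutions persist under blow-up (§4). It therefore suffices to find enough regular solutions on simple surfaces (§5, §6).

The difficult surfaces are the non-toric rational ones whose circle action has an isolated source or sink. On these, $K$ must generate the given circle, whose weights can be any coprime pair. We show that, as $A$ varies, the Killing field of the type (III) solution passes transversally through all the directions needed.

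The analysis in §4 follows the gluing scheme of Arezzo–Pacard [AP], Székelyhidi [Sz] and Hallam [H]. Varying the Kähler class to absorb an obstruction goes back to LeBrun–Simanca [LS]. Using finite symmetry groups for the same purpose is also standard in such constructions.

## 2. Preliminaries

We use $d^c\phi=-d\phi\circ J$ and $\Delta=\operatorname{tr}\nabla d$, so that $\iota_K\omega=-df$. Integrals over $X$ use the volume form of $g$. The scalar curvature of $f^{-2}g$ is
$$S(\omega,f)=f^2\operatorname{Scal}_g+6f\Delta f-12|df|^2 .$$
Put $V=\int f^{-4}$ and $\bar S=V^{-1}\int Sf^{-4}$. The normalized Einstein–Hilbert functional $\mathcal E=V^{1/2}\bar S$ has first variation
$$\partial_f\mathcal E(u)=-2V^{-1/2}\int (S-\bar S)\,u\,f^{-5}.\tag{2.1}$$

Let $\mathcal D\phi$ be the $J$-anti-invariant part of $\nabla d\phi$. Its kernel consists of the Killing potentials. A torus acting holomorphically on $X$ with a fixed point is Hamiltonian for every invariant Kähler form, by Frankel's theorem. "Maximal torus" will mean maximal among such tori. Any two maximal tori are conjugate.

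We use the following known results.

**(F1)** [FO2, La1] Every solution is invariant under a maximal torus whose Lie algebra contains $K$.

**(F2)** [AM, FO1] Fix a Hamiltonian torus, a Kähler class and a normalization of the moment polytope. If $\omega$ is invariant and $f$ is a positive affine function of its moment map, then $\mathcal E$ depends only on that affine function. By (2.1), solutions give critical points of this finite-dimensional functional. For a toric surface with polygon $\Pi$ and lattice boundary measure $d\sigma$,
$$\mathcal E(f)=4\pi\int_{\partial\Pi}f^{-2}d\sigma\Big/\Big(\int_\Pi f^{-4}\Big)^{1/2}.$$

**(F3)** [La1; La2, Lemma B.1] At a solution, the linearization of $\phi\mapsto S(\omega+dd^c\phi,\ f+d^c\phi(K))$ on $K$-invariant functions is
$$\mathcal L\phi=-2f^5\,\mathcal D^*(f^{-3}\mathcal D\phi).$$

**(F4)** A toric solution is determined up to automorphism by its class and the affine function $f$ [AM, Theorem 3]. Suppose that $\Pi$ is a quadrilateral with consecutive vertices $s_1,\dots,s_4$, that $f>0$ is critical for $\mathcal E$, and that $\sum_i(-1)^i/f(s_i)=0$. Then a solution with this $f$ exists.

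The existence statement is the combination of [V, Theorem 4.7, Proposition 5.11, Corollary 5.12, Theorem 6.4], which rest on [AC, ACG, AM, Le]. The hypothesis says that the $f$-twist of $\Pi$ is equipoised, and equipoised quadrilaterals are K-stable. These results hold for all Delzant quadrilaterals.

### Regular solutions

Let $G$ be a compact group of automorphisms of $X$. Assume that its identity component $G^0$ is a torus, is central in $G$, and has a fixed point. A *$G$-solution* is a $G$-invariant solution with $K\in\mathfrak g$.

A *variation* of a $G$-solution is a $G$-invariant pair $(\eta,\dot f)$, where $\eta$ is a closed real $(1,1)$-form and
$$-d\dot f=\iota_K\eta+\iota_{\dot K}\omega\quad\text{for some }\dot K\in\mathfrak g .$$
Write $\dot S$ for the derivative of $S$ in this direction.

**Definition.** A $G$-solution is *$G$-regular* if every smooth $G$-invariant function equals $\dot S$ plus a constant for some variation.

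Let $\mathcal H$ be the space of $G$-invariant Killing potentials, including the constants. Call $u\in\mathcal H$ an *obstruction* if $\int uf^{-5}=0$ and $\int u\dot Sf^{-5}=0$ for all variations.

**Lemma 2.1.** *A $G$-solution is $G$-regular if and only if its only obstruction is $0$. Moreover, let $u$ be an obstruction, and let $(\omega_s,f_s,u_s)$ be a smooth family through $(\omega,f,u)$ with $(\dot\omega_0,\dot f_0)$ a variation. Then*
$$\frac d{ds}\Big|_{s=0}\partial_f\mathcal E_{(\omega_s,f_s)}(u_s)=0.\tag{2.2}$$

*Proof.* The operator $\mathcal L$ is elliptic and self-adjoint for the weight $f^{-5}$. On invariant functions its kernel is $\mathcal H$ and its image is $\mathcal H^\perp$. This gives the first assertion. For the second, differentiate (2.1) and use $S=\bar S$ at $s=0$. ∎

Since $\mathcal E$ is invariant under scaling $f$, we call a critical point $f$ *nondegenerate* if the kernel of the Hessian there is $\mathbb Rf$.

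**Corollary 2.2.** *Suppose $\mathcal H$ consists of the affine functions of the moment map of $G^0$, and $f$ is a nondegenerate critical point of $\mathcal E$ on this space. Then the solution is $G$-regular.*

*Proof.* Apply (2.2) with $\omega$ fixed. An obstruction $u$ lies in the kernel of the Hessian, so $u\in\mathbb Rf$. Then $\int uf^{-5}=0$ forces $u=0$. ∎

## 3. The plane and the geometrically ruled surfaces

### 3.1. Proof of Theorem B

By (F1) and (F2), we must find the critical points of $\mathcal E$ on $\Pi_A$. The vertex values of $f$ are $p\pm tA$ and $q\pm tB$. The vertical edges have lattice lengths $A$ and $B$, and the other two have length $1$. Put
$$P=p^2-t^2A^2,\qquad Q=q^2-t^2B^2,\qquad R=pq+t^2AB,$$
$$W=pB+qA,\qquad U=AQ+BP,\qquad D=AQ-BP .$$
If $f>0$, then $P,Q,R,W,U$ are positive. Expanding gives
$$(p\pm tA)(q\pm tB)=R\pm tW,\qquad PQ=R^2-t^2W^2,$$
$$(p+q)W=U+(A+B)R .$$

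A positive affine function on $[0,1]$ with end values $f_0,f_1$ satisfies
$$\int_0^1f^{-2}=\frac1{f_0f_1},\qquad \int_0^1f^{-3}=\frac{f_0+f_1}{2f_0^2f_1^2}.$$
The first formula gives $\int_{\partial\Pi_A}f^{-2}d\sigma=(U+2R)/(PQ)$. Integrating in $y$ and using the second gives
$$\int_{\Pi_A}f^{-4}=\frac{2(p+q)RW-(A+B)(R^2+t^2W^2)}{6P^2Q^2}=\frac{2RU+(A+B)PQ}{6P^2Q^2}.$$
This extends to $t=0$ by continuity. Hence
$$\mathcal E=4\pi\sqrt6\;\frac{U+2R}{\sqrt{2RU+(A+B)PQ}}.\tag{3.1}$$
The map $t\mapsto-t$ is induced by an automorphism, so we may assume $t\ge0$.

**The case $t=0$.** Since $\mathcal E$ is even in $t$, we need only consider its restriction to $t=0$. With $\chi=2$, this is
$$\mathcal E=4\pi\sqrt6\;\frac{r+\chi}{\sqrt{2r+A+B}},\qquad r=A\frac qp+B\frac pq .\tag{3.2}$$
The derivative in $r$ has the sign of $r+A+B-\chi$. As a function of $q/p$, the quantity $r$ is proper and has one critical point. It is a nondegenerate minimum, with value $2\sqrt{AB}$, at $q/p=\sqrt{B/A}$. This gives exactly (I) and (II).

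**The case $t>0$.** The Jacobian of $(p,q,t^2)\mapsto(P,Q,R)$ is $2W^2>0$. So $(U,D,R)$ are local coordinates. Put $\kappa=(A+B)/(4AB)$, so that $(A+B)PQ=\kappa(U^2-D^2)$. Normalize $f$ by $U+2R=1$. Then $\mathcal E^{-2}$ is a constant multiple of
$$U-(1-\kappa)U^2-\kappa D^2 .$$
Its critical points satisfy $D=0$ and $2(1-\kappa)U=1$. In particular $\kappa<1$, so **every critical point with $t>0$ is nondegenerate**.

In homogeneous form the equations are $AQ=BP$ and $2R=(1-2\kappa)U$. Rescale so that $P=A$ and $Q=B$, that is, $p=A\alpha$ and $q=B\beta$. The second equation becomes
$$2\alpha\beta+2t^2=2-1/A-1/B,$$
which says $(\alpha+\beta)^2=2$. It has a solution $t>0$, necessarily unique, exactly when $A^{-1/2}+B^{-1/2}<\sqrt2$. The resulting $f$ is positive because $\alpha,\beta>t$. This is (III).

Finally, the alternating sum of $1/f$ over the vertices is $\pm2tD/(PQ)$. It vanishes at every critical point. By (F4), each critical point is realized by a solution, unique up to automorphism. ∎

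### 3.2. The direction of the Killing field

Let $k\ge1$. Let $o$ be the torus-fixed point over $(0,-A/2)$, which lies on the negative section. The weights of $K$ at $o$ are the derivatives of $f$ along the primitive edge vectors $(0,1)$ and $(1,-k/2)$. They equal $2t$ and $q-p-tk$. Type (III) solutions exist for $A$ in an interval $(A_k,\infty)$. For these solutions put
$$\nu(A)=\frac{q-p-tk}{2t}.$$

**Lemma 3.1.** *The map $\nu:(A_k,\infty)\to(0,\infty)$ is a diffeomorphism.*

*Proof.* We have $p-tA=1/(\alpha+t)$ and $q-tB=1/(\beta+t)$. Also
$$k=B-A=\frac{\sqrt2\,(\alpha-\beta)}{(\alpha^2-t^2)(\beta^2-t^2)}.$$
Therefore
$$\nu=\frac{\alpha-\beta}{2t(\alpha+t)(\beta+t)}=\frac{k(\alpha-t)(\beta-t)}{2\sqrt2\,t}.$$
The equation $\alpha+\beta=\sqrt2$ shows that $t'(A)>0$, and that $t$ runs from $0$ to $1/\sqrt2$. The positive functions $\sqrt{t^2+1/A}-t$ and $\sqrt{t^2+1/B}-t$ then have negative derivative in $A$. They have positive limits at $A_k$ and tend to $0$ at infinity. So $\nu'<0$, and $\nu$ runs from $\infty$ to $0$. ∎

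### 3.3. The plane

Formula (3.1) with $A=0$ and $B=1$ applies to $\mathbb P^2$. In terms of the three vertex values it reads
$$\mathcal E=4\pi\sqrt6\;\frac{f_1+f_2+f_3}{\sqrt{f_1f_2+f_2f_3+f_3f_1}}.$$
On $\sum f_i=1$, the expression under the root is $(1-\sum f_i^2)/2$. So the only critical points are the constants, and they are nondegenerate. This recovers the known fact that $\mathbb P^2$ has no non-Kähler solution.

### 3.4. Positive genus

We recall what we need from [KT, AMT], with short proofs. Let $X=\mathbb P(\mathcal O\oplus L)\to\Sigma$, where $\deg L=k\ge0$ and $\Sigma$ has Euler characteristic $\chi\le0$. A torus with a fixed point acts trivially on $\Sigma$. Hence the circle rotating the fibres is a maximal torus.

Up to scale, every Kähler class contains metrics of Calabi type
$$g=a\,g_\Sigma+\frac a\Theta\,dx^2+\frac\Theta a\,\theta^2,\qquad a=A+kx,\quad 0\le x\le1,\quad A>0 .$$
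Here $g_\Sigma$ has constant curvature and area $2\pi$, and $d\theta=k\omega_\Sigma$. The smooth function $\Theta$ is positive on $(0,1)$. With $B=A+k$, it satisfies
$$\Theta(0)=\Theta(1)=0,\qquad\Theta'(0)=2A,\qquad\Theta'(1)=-2B .$$
For $f=p(1-x)+qx$ one has
$$a f^{-5}S=2\chi f^{-3}-(f^{-3}\Theta)''.\tag{3.3}$$
Integration gives
$$\int_0^1 aSf^{-4}=2\Big(\frac A{p^2}+\frac B{q^2}+\frac\chi{pq}\Big),\qquad\int_0^1af^{-4}=\frac{2r+A+B}{6p^2q^2}.$$
So (3.2) holds with this $\chi$. The only critical point is $q/p=\sqrt{B/A}$, and it is nondegenerate.

If $k=0$, the critical function is constant. By (F1) and (F2), $X$ then has no non-Kähler solution.

If $k\ge1$, take $p=1$ and $q=\sqrt{B/A}$. By (2.1), criticality says exactly that (3.3), with $S=\bar S$, has a solution $\Theta$ satisfying all four boundary conditions. As $A\to\infty$ we have $f\to1$ and $\bar S\to4$, so $\Theta/A\to2x(1-x)$ in $C^2$. Thus $\Theta>0$ on $(0,1)$ for large $A$. This gives a non-Kähler solution with $S>0$.

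## 4. Regular solutions persist under blow-up

**Theorem 4.1.** *Let $(\omega,f)$ be a $G$-regular solution on $X$, with Killing field $K$ and $S(\omega,f)=c$. Let $Z$ be a finite $G$-invariant set of $G^0$-fixed points. Then $\tilde X=\mathrm{Bl}_ZX$ has $G$-regular solutions whose Killing fields and scalar curvatures are arbitrarily close to $K\in\mathfrak g$ and $c$.*

The model near each exceptional curve is the scalar-flat Burns metric $dd^c(|z|^2+\log|z|^2)$ on $\mathrm{Bl}_0\mathbb C^2$.

**Lemma 4.2.** *Let $\mathcal D^*\mathcal D\phi=0$, either on flat $\mathbb C^2\setminus\{0\}$ with $|d\phi|\le C|z|^{-1/2}$, or on Burns space with $|d\phi|\le C(1+|z|)^{-1/2}$. Then $\phi$ is constant.*

*Proof.* In the flat case $\phi$ is biharmonic, and $\phi=\text{const}+O(|z|^{1/2})$. The singularity at $0$ is removable, since cutting off a test function at radius $s$ produces an error $O(s^{1/2}s^{-4}s^4)$. An entire biharmonic function of sublinear growth is constant.

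The Burns metric is Euclidean up to $O(|z|^{-2})$, with corresponding bounds on derivatives. Interior estimates therefore give $\Delta_0^2\phi=O(|z|^{-11/2})$ at infinity, where $\Delta_0$ is the flat Laplacian. The standard expansion in spherical harmonics yields
$$\phi=a\log|z|+b+O(|z|^{-1}),$$
again with bounds on derivatives.

Now $\mathcal D^*\mathcal D\phi$ is a divergence. Its integral over $\{|z|\le s\}$ tends to a nonzero multiple of $a$ as $s\to\infty$, so $a=0$. Integration by parts against $\phi-b$ then gives $\mathcal D\phi=0$. Thus $\nabla^{1,0}\phi$ is holomorphic and tends to zero at infinity. It vanishes by the theorems of Hartogs and Liouville. ∎

*Proof of Theorem 4.1.* All functions and forms below are $G$-invariant.

**Step 1: parameters.** Let $m$ be a moment map for $G^0$, and write $f=\ell_0(m)$ with $\ell_0$ affine. Every invariant closed real $(1,1)$-form $\eta$ has a moment map $m_\eta$, because $\omega+s\eta$ is Kähler for small $s$. These moment maps are $G$-invariant because $G^0$ is central.

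Consider parameters $\lambda=(\eta,m_\eta,\ell,b)$, with $\ell$ affine on $\mathfrak g^*$ and $b\in\mathbb R$. Regard $d^c\phi$ as a $\mathfrak g^*$-valued function, and put
$$\Phi(\phi,\lambda)=S\big(\omega+\eta+dd^c\phi,\ (\ell_0+\ell)(m+m_\eta+d^c\phi)\big)-c-b.\tag{4.1}$$
Its derivative at $0$ has the form $\mathcal L\phi+\mathcal M\lambda$, and is onto by regularity.

Choose a space $\Lambda$ of parameters that $\mathcal M$ maps isomorphically onto $\operatorname{coker}\mathcal L$. Then $\dim\Lambda=\dim\mathcal H$. Subtracting $(dd^c\psi,d^c\psi)$ from $(\eta,m_\eta)$ does not change the class of $\mathcal M\lambda$ in the cokernel. We may therefore assume that all the forms $\eta$ in $\Lambda$ vanish near $Z$. Then $m_\eta$ is locally constant near $Z$, and the parameters lift to $\tilde X$.

Choose $4$-forms $\mu_i$, supported away from $Z$, such that the functionals $u\mapsto\int u\mu_i$ form a basis of $\mathcal H^*$. For $\lambda\in\Lambda$ we then have
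$$\mathcal L\phi+\mathcal M\lambda=0\ \text{ and }\ \textstyle\int\phi\,\mu_i=0\text{ for all }i\quad\Longrightarrow\quad(\phi,\lambda)=0.\tag{4.2}$$

**Step 2: the approximate solution.** Near the points of $Z$, choose holomorphic coordinates $z$ equivariantly, so that the stabilizers act unitarily and
$$\omega=dd^c(|z|^2+\psi),\qquad \psi=O(|z|^3).$$
Put $r_\varepsilon=\varepsilon^{2/3}$. Let $\tau$ be a fixed cutoff function of $|z|/r_\varepsilon$, equal to $0$ for $|z|\le r_\varepsilon$ and to $1$ for $|z|\ge2r_\varepsilon$. Near $p\in Z$ set
$$\Psi_\varepsilon=|z|^2+\tau\psi+(1-\tau)\,\varepsilon^2\log(|z|^2/r_\varepsilon^2),$$
$$\omega_\varepsilon=dd^c\Psi_\varepsilon,\qquad m_\varepsilon=m(p)+d^c\Psi_\varepsilon .$$
Elsewhere keep $\omega$ and $m$. For small $\varepsilon$, this defines a Kähler metric $g_\varepsilon$ on $\tilde X$ and a moment map for it. Put $f_\varepsilon=\ell_0(m_\varepsilon)$. Define $\Phi_\varepsilon$ by (4.1), with $\omega_\varepsilon,m_\varepsilon$ in place of $\omega,m$.

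Let $\rho$ equal $(\varepsilon^2+|z|^2)^{1/2}$ near the exceptional curves, and be comparable to $1$ elsewhere. Let $B_x$ be the ball about $x$ of radius $c_0\rho(x)$, where $c_0$ is small and fixed. The rescaled metrics $\rho(x)^{-2}g_\varepsilon$ have uniformly bounded geometry on these balls. In these metrics, a basis of vector fields of $\mathfrak g$ and the forms $\rho(x)^{-2}dm_\varepsilon$ are uniformly bounded with all derivatives.

For a tensor $w$ define
$$\|w\|_{j,\delta}=\sup_x\rho(x)^{-\delta}\Big(\sum_{i\le j}\rho(x)^i\sup_{B_x}|\nabla^iw|+\rho(x)^{j+1/2}[\nabla^jw]_{1/2;B_x}\Big).$$
We regard $\Phi_\varepsilon$ as a map on pairs $\mathbf x=(\phi,\lambda)\in C^{4,1/2}\times\Lambda$ with $\int\phi\mu_i=0$ for all $i$. The norms on source and target are
$$\|\mathbf x\|=\|d\phi\|_{3,-1/2}+|\lambda|\qquad\text{and}\qquad\|\cdot\|_{0,-7/2}.$$
All constants below are independent of $\varepsilon$.

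**Step 3: the error and the nonlinear terms.** There are three regions.

- On $|z|\le r_\varepsilon$ the metric is scalar-flat and $f_\varepsilon=f(p)+O(\rho^2)$. So $\Phi_\varepsilon(0)=O(1)$.
- On $r_\varepsilon\le|z|\le2r_\varepsilon$ we have $\Psi_\varepsilon-|z|^2=O(r_\varepsilon^3)$, because $\varepsilon^2=r_\varepsilon^3$. So $\Phi_\varepsilon(0)=O(r_\varepsilon^{-1})$.
- Elsewhere $\Phi_\varepsilon(0)=0$.

These bounds hold with scaled derivatives. Hence
$$\|\Phi_\varepsilon(0)\|\le Cr_\varepsilon^{5/2}=C\varepsilon^{5/3}.\tag{4.3}$$

On $B_x$, freeze $\rho=\rho(x)$ and use $\rho^2S(\omega,f)=S(\rho^{-2}\omega,f)$. The right side is a smooth function of the $2$-jets of the rescaled metric and of $f$. The perturbation $\mathbf x$ changes these by $O(\rho^{-3/2}\|\mathbf x\|)$ in the rescaled $C^{2,1/2}$ norm. So the second derivative of $\rho^2\Phi_\varepsilon$ in $\mathbf x$ is $O(\rho^{-3})$.

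The target norm multiplies $\rho^2\Phi_\varepsilon$ by $\rho^{3/2}$, and $\rho\ge\varepsilon$. Therefore
$$\|D\Phi_\varepsilon(\mathbf x)-D\Phi_\varepsilon(0)\|\le C\varepsilon^{-3/2}\|\mathbf x\|\qquad\text{for }\|\mathbf x\|\le C^{-1}\varepsilon^{3/2}.\tag{4.4}$$

**Step 4: the linear estimate.** We claim that for small $\varepsilon$,
$$\|\mathbf x\|\le C\|D\Phi_\varepsilon(0)\mathbf x\|.\tag{4.5}$$
Otherwise there are $\varepsilon_j\to0$ and $\mathbf x_j=(\phi_j,\lambda_j)$ of norm $1$ whose images tend to $0$. Constants $\phi$ are annihilated by the operator. So Schauder estimates, applied to $\phi_j-\phi_j(x)$ on the rescaled balls, give
$$1\le C\big(\sup\rho^{1/2}|d\phi_j|+|\lambda_j|\big)+o(1).\tag{4.6}$$

The oscillation of $\phi_j$ is bounded, since $\rho^{-1/2}$ is integrable in the radial direction. Some $\mu_i$ has nonzero integral, so $\phi_j$ is bounded. A subsequence of $\mathbf x_j$ thus converges, locally in $C^4$ on $X\setminus Z$, to a solution of $\mathcal L\phi+\mathcal M\lambda=0$.

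Near each point of $Z$ we have $\phi=\text{const}+O(|z|^{1/2})$. By the cutoff argument of Lemma 4.2, the equation holds weakly on all of $X$. So $\phi$ is smooth, and (4.2) gives $(\phi,\lambda)=0$.

By (4.6), there are now points $x_j$ with $\rho_j=\rho(x_j)\to0$ and $\rho_j^{1/2}|d\phi_j|(x_j)\ge C^{-1}$. Consider the functions $\rho_j^{-1/2}(\phi_j-\phi_j(x_j))$ in the metrics $\rho_j^{-2}g_{\varepsilon_j}$, based at $x_j$. Along a subsequence, the metrics converge to a multiple of the Burns metric if $\rho_j/\varepsilon_j$ is bounded, and to flat $\mathbb C^2\setminus\{0\}$ otherwise. The functions converge locally in $C^4$ to a nonconstant function obeying the gradient bound of Lemma 4.2.

In this limit $f_{\varepsilon_j}$ tends to a positive constant. The terms of the rescaled operator that come from the variation $d^c\phi(K)$ of $f$ have coefficients $O(\rho_j^2)$. The term in $\lambda_j$ tends to zero. The limiting equation is therefore the linearized scalar curvature equation of a scalar-flat Kähler metric, namely $\mathcal D^*\mathcal D\phi=0$. This contradicts Lemma 4.2 and proves (4.5).

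**Step 5: conclusion.** On invariant functions, the $\phi$-derivative of $\Phi_\varepsilon$ is $-f_\varepsilon^2\Delta^2$ plus lower-order terms. It has index zero. We imposed $\dim\mathcal H$ linear conditions and added $\dim\mathcal H$ parameters, so $D\Phi_\varepsilon(0)$ also has index zero. By (4.5) it is invertible, with uniformly bounded inverse.

Since $\varepsilon^{-3/2}\varepsilon^{5/3}=\varepsilon^{1/6}\to0$, estimates (4.3) and (4.4) and the contraction principle give a zero $\mathbf x_\varepsilon$ of $\Phi_\varepsilon$ with $\|\mathbf x_\varepsilon\|\le C\varepsilon^{5/3}$. The corresponding form and function are positive, and they are smooth by elliptic regularity. They form a $G$-solution. Its Killing field $K+d\ell$ and scalar curvature $c+b$ tend to $K$ and $c$.

By (4.4), $D\Phi_\varepsilon(\mathbf x_\varepsilon)$ is still invertible. By ellipticity, smooth functions have smooth preimages. So the new solution is $G$-regular. ∎

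## 5. The starting solutions

Let $G$ be a torus acting on $X$. Call $(X,G)$ *good* if it has a $G$-regular solution with $K\ne0$ and $S>0$. By Theorem 4.1, **an iterated blow-up of a good pair at $G$-fixed points is good**.

**Proposition 5.1.** *The following pairs are good.*

- **(a)** *$\mathbb F_k$, $k\ge0$, with its $2$-torus.*
- **(b)** *$\mathbb P(\mathcal O\oplus L)$ over a curve of positive genus, $\deg L\neq0$, with the fibre circle.*
- **(c)** *$\mathbb F_k$, $k\ge1$, with any circle in the $2$-torus that has two positive weights at a torus-fixed point of the negative section.*
- **(d)** *The blow-up of $\mathbb F_k$, $k\ge1$, at three distinct points of one section fixed by the fibre circle, with that circle.*
- **(e)** *The blow-up of $\mathbb P^2$ at three distinct points of a line, with a circle fixing that line pointwise.*

*Proof.* **(a), (b).** Take a type (III) solution, respectively the solution of §3.4. The torus is maximal and the critical point is nondegenerate. So Corollary 2.2 applies.

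**(c).** Let $G$ be the circle and $T$ the $2$-torus. After applying an automorphism, we may assume that the fixed point is $o$. By Lemma 3.1, there is an $A$ for which the Killing field $K$ of the type (III) solution generates $G$. We show that this solution is $G$-regular.

Its Killing fields form a compact Lie algebra containing $\mathfrak t$. This algebra lies in a maximal compact subalgebra $\mathfrak u(2)$ of the automorphism algebra of $\mathbb F_k$. The centre of $\mathfrak u(2)$ acts trivially on the base $\mathbb P^1$, whereas $K$ does not. So the centralizer of $K$ is $\mathfrak t$. Hence $\mathcal H$ is the three-dimensional space of affine functions of $(x,y)$.

Write $\mathcal E_A$ for the functional (3.1), $f_A$ for its type (III) critical point, and $H$ for the Hessian there. Let $u$ be an obstruction. We apply (2.2) to two variations.

First, add a constant to $f$. This gives $H(u,1)=0$.

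Second, move $\omega$ in a smooth family of $T$-invariant Kähler forms with polygons $\Pi_A$, keeping the affine functions $f$ and $u$ fixed. This keeps $K$ fixed, so it is a variation. It gives $(\partial_A\,d\mathcal E_A)_f(u)=0$. Differentiating the identity $(d\mathcal E_A)_{f_A}=0$ in $A$, we obtain $H(u,\partial_Af_A)=0$.

Also $H(u,f_A)=0$, by scale invariance. Since $\nu'(A)\ne0$, the functions $1$, $f_A$ and $\partial_Af_A$ form a basis of $\mathcal H$. Thus $u\in\ker H=\mathbb Rf_A$, and $\int uf^{-5}=0$ gives $u=0$.

**(d), (e).** The group $U(2)$ acts on $\mathbb F_k$ and on $\mathbb P^2$, with its centre acting as the given circle. On $\mathbb F_k$ take LeBrun's $U(2)$-invariant solution [L2, Theorem D] in a class with $A\ge1$. It is of type (I), and it is nondegenerate for (3.2). On $\mathbb P^2$ take the Fubini–Study metric with $f=1$, which is nondegenerate by §3.3.

Let $G$ be the group of automorphisms induced by the preimage in $U(2)$ of the dihedral group $S_3\subset PU(2)=SO(3)$. Then $G^0$ is the given circle. A $G$-invariant Killing field commutes with $G^0$, so it lies in $\mathfrak u(2)$. It is then central, because $S_3$ fixes no nonzero vector of $\mathfrak{so}(3)$. By Corollary 2.2, both solutions are $G$-regular.

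Let $C\cong\mathbb P^1$ be the section or line containing the three points. The group $G$ has an orbit of three points on $C$. The action of $GL(2,\mathbb C)$ commutes with $G^0$ and takes any three distinct points of $C$ to this orbit. So Theorem 4.1 gives a $G$-regular solution with $S>0$ on the blow-up.

This solution is also $G^0$-regular. Indeed, a Killing field commuting with $G^0$ is holomorphic and is tangent to the strict transform of $C$ and to the three exceptional curves. It therefore vanishes at three points of $C$, hence along $C$. It rotates the normal bundle of $C$ at a constant rate, so it is a multiple of the generator of $G^0$. Thus every $G^0$-invariant Killing potential is $G$-invariant. An obstruction for $G^0$ is then an obstruction for $G$, and so is zero.

It remains to check that $K\ne0$. In case (d) this holds before blowing up, since $B>A$, and it persists. In case (e), the identity component of the automorphism group of the blow-up is $\mathbb C^2\rtimes\mathbb C^*$, which is not reductive. By the Matsushima–Lichnerowicz theorem there is no Kähler metric of constant scalar curvature. So $f$ is not constant. ∎

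## 6. Proof of Theorem A

### Necessity

If $K\ne0$, the closure of its flow is a nontrivial torus fixing the critical points of $f$. Complexifying a circle in this torus gives condition 1. Condition 2 was proved in §3.3 and §3.4.

### Sufficiency

Let $X$ satisfy conditions 1 and 2. Fix an effective circle action with a fixed point. The closure of a general $\mathbb C^*$-orbit is a rational curve, so $X$ is rational or ruled.

A connected group of automorphisms preserves every $(-1)$-curve. Hence every birational morphism from $X$ to a smooth surface is equivariant, and is a sequence of blow-ups at fixed points. It suffices to find such a morphism onto one of the pairs of Proposition 5.1.

**Irrational surfaces.** Blow $X$ down to a $\mathbb P^1$-bundle over a curve $\Sigma$ of positive genus. The circle acts trivially on $\Sigma$. Its fixed points form two disjoint sections, so the bundle is $\mathbb P(\mathcal O\oplus L)$ with the fibre circle. If $\deg L\ne0$, we are in case (b).

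If $\deg L=0$, condition 2 shows that at least one point was blown up. The first such point lies on one of the two sections. Contract the strict transform of its fibre instead of the exceptional curve. This changes the degree by $\pm1$, and we are again in case (b).

**Toric surfaces.** A smooth compact toric surface other than $\mathbb P^2$ is an iterated toric blow-up of some $\mathbb F_k$ [O, §1.7]. Using the $2$-torus, we are in case (a).

**Non-toric rational surfaces.** Choose a sequence of blow-downs from $X$ to a minimal surface. On the minimal surface, the circle extends to a $2$-torus. On $X$ it does not. So the sequence contains a step
$$Y'=\mathrm{Bl}_pY\longrightarrow Y$$
such that the circle extends to a $2$-torus $T$ on $Y$, but to no $2$-torus on $Y'$.

The point $p$ is fixed by the circle but not by $T$. It therefore lies in the open orbit of a toric curve $C$ that the circle fixes pointwise. We identify the rays of the fan of $Y$ with their primitive generators. Let $\xi$ be the ray of $C$; it generates the circle.

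*Claim: each open half-plane bounded by $\mathbb R\xi$ contains at least two rays.*

Suppose one of them contains only the ray $v$. Then $v$ is adjacent to $\xi$, so $(\xi,v)$ is a lattice basis. The linear form with value $0$ on $\xi$ and $-1$ on $v$ is nonnegative on all other rays. It is thus a Demazure root [O, §3.4]. Its root subgroup commutes with the circle. In the chart of the cone $\langle\xi,v\rangle$, where $C=\{z_\xi=0\}$, this subgroup acts by
$$(z_\xi,z_v)\mapsto(z_\xi,z_v+s).$$
It moves $p$ to the origin. So a conjugate of $T$ contains the circle and fixes $p$. That torus lifts to $Y'$, a contradiction. This proves the claim.

*Case 1: $-\xi$ is a ray.* Projection along $\xi$ gives a ruling $Y\to\mathbb P^1$ with section $C$. By the claim, both toric fibres are reducible. So $Y'$ has exactly three reducible fibres.

Contract $(-1)$-curves in these fibres until each has two components. Then contract, in each, the component meeting $C$. We reach some $\mathbb F_k$ with its fibre circle. The last three contractions give three distinct points on one fixed section.

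If $k\geq1$, we are in case (d). If $k=0$, contract the other three components instead. This gives $\mathbb F_3$ with three points on the other fixed section, which is again case (d).

*Case 2: $-\xi$ is not a ray.* Then $-\xi$ is interior to a cone $\langle-e_1,-e_2\rangle$ of the fan. Use $(e_1,e_2)$ as lattice basis. The vector $\xi$ lies in the open first quadrant.

Going counterclockwise from $\xi$, let $u_+=(k,d)$ be the last ray in the closed first quadrant, and let $(k',d')$ be the next ray. Since $-e_1$ is a ray, we have $k\ge0$, $d\ge1$, $k'\le-1$ and $d'\ge0$. Smoothness gives
$$kd'-dk'=1,$$
so $d=1$ and $kd'=0$. If $u_+=\xi$, then $k>0$, so the next ray is $-e_1$. It would be the only ray in its half-plane, contrary to the claim. Thus $u_+=(k,1)\ne\xi$.

Going clockwise, we find in the same way a ray $u_-=(1,l)\ne\xi$ with $l\ge0$. Since $\xi$ lies strictly between $u_-$ and $u_+$, we have $1-kl>0$. By symmetry we may assume $l=0$.

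The fan of $Y$ therefore refines the fan with rays
$$e_1,\quad(k,1),\quad-e_1,\quad-e_2 .$$
This is the fan of $\mathbb F_k$, and the curve of $e_1$ has self-intersection $-k$. The vector $\xi$ is interior to $\langle e_1,(k,1)\rangle$, so the circle has two positive weights at the corresponding fixed point. If $k\ge1$, we are in case (c).

If $k=0$, the cone $\langle e_1,e_2\rangle$ is subdivided in $Y$, so $e_1+e_2$ is a ray. There are two possibilities.

- If $\xi\ne e_1+e_2$, then after possibly exchanging $e_1$ and $e_2$, the vector $\xi$ is interior to $\langle e_1,(1,1)\rangle$. This is case (c) for $\mathbb F_1$.
- If $\xi=e_1+e_2$, then the rays $\xi,-e_1,-e_2$ define $\mathbb P^2$, with $C$ mapping to a line. Adding $e_1$ and $e_2$ blows up the two torus-fixed points of that line. The morphism from $Y$ to this surface is an isomorphism near $p$. So $Y'$ maps onto the blow-up of $\mathbb P^2$ at three collinear points, which is case (e).

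In every case $X$ is an iterated equivariant blow-up of a good pair. It therefore carries a non-Kähler cKEM metric of positive scalar curvature. ∎

## 7. Proof of Theorem C

Let $z$ be an affine coordinate on the base of $\mathbb F_n$, and let $w$ be a fibre coordinate vanishing on the negative section. We may take the two points to be $(z,w)=(0,\pm1)$. The circle rotating $z$ lifts to $X_n$. So Theorem A gives a cKEM metric.

This circle is a maximal torus. Indeed, a torus acting on $X_n$ descends to $\mathbb F_n$ and fixes three points of the fibre $z=0$. It thus fixes that fibre pointwise, and has dimension at most one.

Suppose $X_n$ has an extremal metric. Extremal classes form an open set [LS], so we may take its class to be rational. Normalize the class to have degree $1$ on a general fibre. Let it have degree $A>0$ on the negative section, and degrees $a,b>0$ on the exceptional curves. Then $a+b<1$.

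By Stoppa–Székelyhidi [SS], every test configuration compatible with a maximal torus then has nonnegative relative Donaldson–Futaki invariant. We construct two whose invariants have opposite signs.

**Two toric degenerations.** For sufficiently divisible $d$, the sections of the $d$-th multiple of the class are the sums $\sum_{i\geq0} z^iF_i(w)$ in which $\deg F_i\le d$ and $F_i$ is divisible by
$$w^{\lceil(i-Ad)_+/n\rceil}\,(w-1)^{(ad-i)_+}\,(w+1)^{(bd-i)_+}.$$
Put $\gamma(x)=(x-A)_+/n$ and $\vartheta(x)=(a-x)_++(b-x)_+$. Define convex rational polygons
$$\Pi_+=\{x\ge0,\ \gamma\le y\le1-\vartheta\},\qquad\Pi_-=\{x\ge0,\ \gamma+\vartheta\le y\le1\}.$$
The lowest-order terms in $w$ of the sections $z^iF_i$ are exactly the monomials $z^iw^j$ with $(i,j)\in d\Pi_+$. The highest-order terms are exactly those with $(i,j)\in d\Pi_-$.

Filter the section ring by $\operatorname{ord}_w$, and separately by $-\deg_w$. The associated graded rings are the finitely generated semigroup rings of $\Pi_+$ and $\Pi_-$. We obtain two test configurations compatible with the circle. Their central fibres are the toric surfaces of $\Pi_\pm$. The induced $\mathbb C^*$-actions have Hamiltonians $\pm y$, and the circle has Hamiltonian $x$.

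For a rational polygon $\Pi$, let $\zeta_\Pi$ be the affine function satisfying
$$\int_\Pi\zeta_\Pi\,u=\int_{\partial\Pi}u\,d\sigma\qquad\text{for all affine }u.\tag{7.1}$$
Let $y^\perp$ be the component of $y$ orthogonal to $1$ and $x$ in $L^2(\Pi)$. Up to a fixed sign convention and a positive factor, the Futaki invariant of $y$ relative to $x$ is
$$\int_\Pi\zeta_\Pi\,y^\perp=(\partial_y\zeta_\Pi)\int_\Pi(y^\perp)^2 .$$
Since the two Hamiltonians are $y$ and $-y$, it suffices to prove $\partial_y\zeta_{\Pi_+}>0$ and $\partial_y\zeta_{\Pi_-}>0$.

**A uniform estimate.** Put $M=A+n$, and let $\Pi_0=\{0\le y\le1,\ 0\le x\le A+ny\}$. The symmetry $x\mapsto A+ny-x$ shows that $\zeta_{\Pi_0}$ depends only on $y$. The mean of $y$ on $\Pi_0$ is $\bar y=\frac12+\frac n{6(2A+n)}$, and
$$\int_{\partial\Pi_0}(y-\bar y)\,d\sigma=\frac n3-\frac n{3(2A+n)}\ge\frac{n-1}3,\qquad\int_{\Pi_0}(y-\bar y)^2\le M .$$
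Hence $\partial_y\zeta_{\Pi_0}\ge(n-1)/(3M)$.

Write the linear system (7.1) in the basis $1,\ x/M,\ y$, and divide it by $M$. In the coordinates $(x/M,y)$, the polygon $\Pi_0$ lies in the unit square and contains the triangle $0\le x/M\le y\le1$. So its matrix is uniformly positive definite, and its right-hand side is uniformly bounded.

The three polygons $\Pi_0,\Pi_+,\Pi_-$ coincide for $x\ge1$. In the strip $x\le1$, each has area at most $1$ and boundary measure at most $3$. Their linear systems therefore differ by $O(1/M)$. Since $M\geq n$, for large $n$ we obtain
$$\partial_y\zeta_{\Pi_\pm}\ge\frac1M\Big(\frac{n-1}3-C\Big),$$
with $C$ independent of $n$, $A$, $a$ and $b$. For large $n$ both slopes are positive, in every rational Kähler class. One of the two test configurations then has negative relative Donaldson–Futaki invariant, a contradiction. ∎
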